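# Magnetic dipole transition of heavy quarkonium: $V\to P\gamma$ through order $v^4$

Claude

*Autonomous unpublished manuscript*

**Abstract**

The allowed magnetic dipole transition between the quarkonium ground states is known in QCD to relative order $v^2$. In this study, we calculate its binding correction through order $v^4\sim\alpha_s^4$ at weak coupling, with no model wave function. The new term in the normalized amplitude is $-(C_F\alpha_s)^4\,[5213/10368+\pi^2/27+C_A/(8C_F)]$. The calculation reproduces three known results of atomic physics, and its non-Abelian part is checked by gauge and Poincaré invariance. The new term lowers the rate of $\Upsilon\to\eta_b\gamma$ by about 6%. We also identify the term which the light-front quark model omits at order $v^2$.

## I. Introduction

The transition $V\to P\gamma$ between the $^3S_1$ and $^1S_0$ ground states of a heavy quarkonium is one of the simplest hadronic decays. To first approximation the photon flips a spin and leaves the orbital state unchanged, so the amplitude is the magnetic moment of the quark. The departure from this value tests the relativistic description of a QCD bound state.

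Hwang and Wei [1] studied this decay in the covariant light-front approach, together with the decay constants and $P\to\gamma\gamma$. They used fitted Gaussian and modified Gaussian wave functions, and showed that the model has the correct non-relativistic limit. Later light-front calculations improved the wave functions and the treatment of the current [2, 3]. Lattice QCD has since determined the decay constants, the two-photon widths and $J/\psi\to\eta_c\gamma$ accurately [4]. We therefore concentrate on the transition amplitude, with $\Upsilon\to\eta_b\gamma$ as the application.

The correction of order $v^2$, where $v$ is the quark velocity, was found for positronium in [5] and for potential models in [6]. Brambilla, Jia and Vairo derived it in potential non-relativistic QCD [7]. Pineda and Segovia added the two-loop quark moment and treated the static potential exactly [8]. Their accuracy, $O(\alpha_s^2,v^2)$, is to our knowledge still the best available for allowed transitions, and their calculation remains the effective-theory reference [9].

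This study has three purposes:

1. To calculate the binding correction through $\alpha_s^4$, two powers of $\alpha_s$ beyond [8]. The $\alpha_s^3$ term follows from known ingredients. The $\alpha_s^4$ term needs new operators, including a one-loop non-Abelian one.
2. To determine which part of the QCD amplitude the light-front model contains.
3. To evaluate the effect on $\Upsilon\to\eta_b\gamma$.

Sec. II contains the derivation, whose result is Eq. (2.25). Sec. III gives the checks and the comparison with the light-front approach. Numerical results are presented in Sec. IV and conclusions in Sec. V.

## II. Formalism of the magnetic dipole transition

### A. General formalism

We work in perturbative QCD with $v\sim\alpha_s$ and $mv^2\gg\Lambda_{\rm QCD}$, where $m$ is the pole mass. Loop momenta are separated into hard, soft, potential and ultrasoft regions [10]. The photon is attached to the heavy flavour. Diagrams in which it is attached to a light-quark loop cancel for degenerate $u,d,s$.

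The form factor and the rate are

$$\langle P(p')|J^\mu|V(p)\rangle=ie\,g(q^2)\,\epsilon^{\mu\nu\alpha\beta}\epsilon_\nu q_\alpha p_\beta,\qquad g(0)\equiv\frac{2e_Q}{m}\mathcal M,\qquad \Gamma=\frac43\alpha e_Q^2\frac{k_\gamma^3}{m^2}\mathcal M^2, \tag{2.1}$$

with $k_\gamma=(M_V^2-M_P^2)/2M_V$. The quantity $g(0)$ is called $V(0)$ in [1].

Let $\Delta=M_V-M_P\sim mv^4$. For $\mathbf p'=-\mathbf p\to0$, Eq. (2.1) gives the transition magnetic moment $e\,g(\Delta^2)(M_V+M_P)/(4\sqrt{M_VM_P})$. This equals $e\,g(0)/2$ up to relative order $\Delta^2r^2\sim v^6$. It is therefore enough to find the $V$–$P$ matrix element of the Hamiltonian to first order in a uniform field $\mathbf B$.

A field-dependent unitary transformation $e^{iX}$ changes this element by $\Delta\langle P|X|V\rangle$, up to a phase. For the transformations used here, the part of $X$ connecting $P$ and $V$ starts at order $eB/m^2$ and contains one spin at that order. Time reversal then requires a time-odd radial factor, whose average in a real wave function is zero. The change is thus beyond order $v^4$.

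Put $\mathbf b=ee_Q\mathbf B$, $\mathbf r=\mathbf r_1-\mathbf r_2$ and $\mathbf n=\mathbf r/r$. For a neutral pair with zero pseudomomentum [11], the kinetic momenta are

$$\boldsymbol\pi_1=\mathbf p-\mathbf a,\qquad \boldsymbol\pi_2=-\mathbf p-\mathbf a,\qquad \mathbf a=\tfrac12\mathbf b\times\mathbf r. \tag{2.2}$$

They commute with each other, and $\boldsymbol\pi_1\times\boldsymbol\pi_1=-\boldsymbol\pi_2\times\boldsymbol\pi_2=i\mathbf b$.

We keep the two masses different, which allows the checks of Sec. III. The reduced mass and $C_F\alpha_s$ are set to 1, and

$$x=1/m_1,\qquad y=1/m_2,\qquad x+y=1,\qquad \xi=C_A/C_F.$$

The leading potential is $V_0=-1/r$, with ground state $\psi=e^{-r}/\sqrt\pi$. With $U^{ij}=(\delta^{ij}+n^in^j)/2r$, we need

$$\begin{gathered}\langle r^{-1}\rangle=\langle p^2\rangle=\langle p^ir^{-1}p^i\rangle=\langle p^iU^{ij}p^j\rangle=1,\\ \langle r^{-2}\rangle=2,\quad\langle r^{-1}p^2\rangle=3,\quad\langle4\pi\delta^3(\mathbf r)\rangle=4,\quad\langle p^4\rangle=5.\end{gathered} \tag{2.3}$$

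An operator linear in $\mathbf b$ and containing both spins has a time-odd radial factor, so it does not contribute in first-order perturbation theory. Only single-spin operators are needed. Write $\boldsymbol\sigma=\boldsymbol\sigma_1$ and $s=\boldsymbol\sigma\cdot\mathbf b$. An arrow will mean that we select the term linear in $\boldsymbol\sigma$ and $\mathbf b$ and average it over directions, or over $\psi$. For example,

$$\boldsymbol\sigma\cdot(\mathbf n\times\boldsymbol\pi_{1,2})\to-rs/3. \tag{2.4}$$

Each contribution to the Hamiltonian is expressed as $-\tfrac12xs\,G$. For equal masses, charge conjugation replaces $\boldsymbol\sigma_1$ by $\boldsymbol\sigma_1-\boldsymbol\sigma_2$, and $G$ is the contribution to $\mathcal M$.

Let $\Pi=\boldsymbol\sigma\cdot\boldsymbol\pi_1$, so that $\Pi^2=\boldsymbol\pi_1^2-s$, and let $\tan\theta=x\Pi$. A Dirac particle in the field has energy $\sqrt{m_1^2+\Pi^2}$ and spinor $(\cos\frac\theta2,\sin\frac\theta2)$. Projecting a potential $X$ and a vector coupling $\boldsymbol\alpha\cdot\mathbf A$ on these spinors gives the vertices

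$$\rho_1[X]=X+\frac{x^2}8\nabla^2X+\frac{x^2}4\boldsymbol\sigma\cdot(\nabla X\times\boldsymbol\pi_1)+x^4\Big(\frac{11}{128}\{\Pi^4,X\}+\frac1{64}\Pi^2X\Pi^2-\frac3{32}\{\Pi^2,\Pi X\Pi\}\Big), \tag{2.5}$$

$$j_1[\mathbf A]=\frac x2\big(\{\pi_1^i,A^i\}+\boldsymbol\sigma\cdot\nabla\times\mathbf A\big)-\frac{x^3}{16}\big(3\Pi^2\ell+\ell\,\Pi^2+{\rm h.c.}\big),\qquad \ell=\Pi\,\boldsymbol\sigma\cdot\mathbf A. \tag{2.6}$$

The vertex connecting positive and negative energies is, at leading order,

$$O=\boldsymbol\sigma\cdot(\mathbf A-\tfrac i2x\nabla X). \tag{2.7}$$

The antiquark vertices follow by interchanging the particles and reversing $\mathbf b$.

### B. Terms of order $v^2$

We use two published results, both valid to all orders in $\alpha_s$.

- The one-body operators through $1/m^3$ are fixed by the anomalous magnetic moment $\kappa$ of the quark [12].
- Soft gluons do not modify the $1/m$ magnetic operator. At order $1/m^2$ they produce only the spin-orbit potential with kinetic momenta. Its dependence on the total momentum is fixed by Poincaré invariance in terms of the static potential $V_s$ [7, 13].

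For equal masses, in ordinary units, the relevant terms are

$$H_B=-\frac{\boldsymbol\sigma_1-\boldsymbol\sigma_2}{2m}\cdot\Big[(1+\kappa)\mathbf b-\frac{p^2\mathbf b+\kappa\,\mathbf p(\mathbf p\cdot\mathbf b)}{2m^2}+\frac{\nabla V_s\times(\boldsymbol\pi_1+\boldsymbol\pi_2)}{4m}\Big]. \tag{2.8}$$

Define $v^2=\langle p^2\rangle/m^2$ in the ground state of $p^2/m+V_s$. The virial theorem, $\langle rV_s'\rangle=2mv^2$, gives

$$\mathcal M_2=1+\kappa-\Big(\frac12+\frac\kappa6\Big)v^2-\frac{\langle rV_s'\rangle}{6m}=1+\kappa-\frac{5+\kappa}6v^2. \tag{2.9}$$

An operator of order $\alpha_s^k/m^n$ contributes at relative order $\alpha_s^{k+n-1}$. There is none of order $\alpha_s/m^3$, because it would need an odd power of the modulus of the momentum transfer, which one-gluon exchange cannot give. What Eq. (2.9) lacks at order $\alpha_s^4$ is therefore:

- operators of orders $1/m^5$, $\alpha_s/m^4$ and $\alpha_s^2/m^3$;
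- relativistic corrections to the wave functions.

In all of these we may set $\kappa=0$ and $V_s=V_0$.

Ultrasoft gluons and two-gluon annihilation modify the states at relative order $\alpha_s^3$. The leading magnetic operator is the identity in position and colour, so these effects cancel against the normalization of the states, as shown for ultrasoft gluons in [7]. They survive only in combination with another correction of order $v^2$. The interference of an ultrasoft chromoelectric dipole vertex with a chromomagnetic one vanishes at leading order by parity. All these contributions begin at $\alpha_s^5$.

### C. Abelian operators of order $v^4$

The terms containing only $C_F$ are those of QED without annihilation. We classify them as in the $m\alpha^6$ Hamiltonian of light atoms [14].

*Kinetic energy.* We have $x^5\Pi^6/16\to-3x^5s\langle p^4\rangle/16$, so $G=15x^4/8$.

*Coulomb exchange.* The operator is $\rho_1[\rho_2[V_0]]$. In the identity

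$$\Pi V_0\Pi=\pi_1^iV_0\pi_1^i-sV_0+\boldsymbol\sigma\cdot(\nabla V_0\times\boldsymbol\pi_1),$$

the spin term averages to $2s/3r$. Also $\Pi^2\psi=(p^2-s)\psi$. The three $x^4$ structures in Eq. (2.5) thus give $12s$, $6s$ and $6s$, and their weighted sum is $9x^4s/16$. The spin-orbit vertex of the quark, acting on the Darwin term of the antiquark, gives $x^2y^2s\langle4\pi\delta^3\rangle/32$. Hence $G=-9x^3/8-xy^2/4$.

*Instantaneous transverse exchange.* The operator is $j_1^ij_2^j[U^{ij}]$. First take the cubic vertex on the quark, with $\mathbf A=yU\boldsymbol\pi_2$. For real radial functions $f$ and $h$,

$$\langle f|\ell|h\rangle=y\int d^3r\Big[-\frac{f'h'}r+\frac s6(f'h-2fh')\Big]. \tag{2.10}$$

For $f=p^2\psi=(2/r-1)\psi$, one has $\int f'\psi=-5$ and $\int f\psi'=-1$. Therefore $\Pi^2\ell\to ys/2$ and $\ell\Pi^2\to5ys/2$, and the contribution is $-x^3ys/2$.

Next take the cubic vertex on the antiquark, with $\mathbf A=-x\,\boldsymbol\sigma\times\mathbf n/2r^2$. Its $\boldsymbol\sigma_2$-independent part is

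$$-\frac{y^3}8\Big(\{\boldsymbol\pi_2^2,\{\pi_2^i,A^i\}\}+2\mathbf b\cdot\nabla_2\times\mathbf A\Big)\to-\frac{y^3}8\Big(2+\frac83\Big)xs.$$

Together these give $G=x^2y+7y^3/6$.

*Retardation.* Expand the denominator $1/(k+H-E)$ of the transverse gluon in $H-E$. The first-order term has no single-spin part, because the spin current commutes with $V_0$. The second-order term is

$$D_1D_2\,j_1^ij_2^j\big[r(n^in^j-3\delta^{ij})/8\big],$$

where $D_i$ is the non-relativistic time derivative acting on the variables of particle $i$. Its $\boldsymbol\sigma$ part is $-\frac{xy}4D_1D_2\,\boldsymbol\sigma\cdot(\mathbf n\times\boldsymbol\pi_2)$.

Free motion contributes $\frac{xys}{12}\langle[p^2,[p^2,r]]\rangle=-2xys/3$ to the double derivative. The force $D_2\boldsymbol\pi_2=\nabla V_0$ contributes $x\boldsymbol\sigma\cdot(\boldsymbol\pi_1\times\mathbf n)/r^3\to2xs/3$. Hence $G=xy(1-y)/3=x^2y/3$.

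*Pair terms.* Negative-energy states of the quark give $\frac x2OO^\dagger$, with $X=V_0$ and $\mathbf A=yU\boldsymbol\pi_2$. The spin part is $\frac{x^2}2\boldsymbol\sigma\cdot(\nabla V_0\times\mathbf A)\to-x^2ys/6$. Those of the antiquark give $\frac y2(xU\boldsymbol\pi_1-x\boldsymbol\sigma\times\mathbf n/2r^2)^2\to x^2ys/6$. The two cancel.

The sum of the Abelian operators is

$$G_{\rm A}=\frac{15}8x^4-\frac98x^3-\frac14xy^2+\frac43x^2y+\frac76y^3. \tag{2.11}$$

For equal masses it is $33/128$.

### D. The non-Abelian operator

We need the soft one-loop terms of order $C_FC_A\alpha_s^2/m^3$. For dimensional reasons they contain an odd power of the modulus of the momentum transfer. The integrand is then odd in the loop energy, apart from the $i\epsilon$, so only the delta-function parts of the quark propagators survive. Such terms arise from the two three-gluon vertex diagrams and from the crossed box, whose colour factor contains $-C_FC_A/2$. Iteration of the tree potential contributes only to $C_F^2$.

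The sum is gauge invariant on shell, and we use Feynman gauge. Its continuation off shell is ambiguous by $i[H_{\rm free},X]$, with $X$ time-odd and of order $\alpha_s^2/m^2$. Each spin and each momentum costs a factor $1/m$. A parity-even single-spin $X$ therefore contains either one momentum or one $\mathbf b$, and both choices are time-even. The terms we need are thus unambiguous.

**Three-gluon vertex.** Let two gluons end on the quark. The delta-function part of its propagator gives the symmetrized product of the two fields produced by a freely moving quark. Since $f^{abc}$ antisymmetrizes the colour matrices, the remaining factors $A^\mu=(\phi,\mathbf A)$ appear in commutators.

Insert this product in $g_sf^{abc}\partial_\mu A^a_\nu A^{b\mu}A^{c\nu}$, use $f^{abc}T^aT^b=\frac i2C_AT^c$ and $T_1\cdot T_2=-C_F$, and integrate by parts. The result is

$$H=\xi\big(\rho_2[\Phi^0]-j_2[\boldsymbol\Phi]\big),\qquad -\nabla^2\Phi_\nu=\mathcal J_\nu=\frac i4\big(2[\partial_\mu A_\nu,A^\mu]-[\partial_\nu A_\mu,A^\mu]\big). \tag{2.12}$$

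Let $\mathbf R=R\mathbf N$ be the position of the field point relative to the quark. Write $\boldsymbol\pi=\boldsymbol\pi_1$ and $\Sigma=\boldsymbol\sigma\cdot(\mathbf N\times\boldsymbol\pi)$, and suppress powers of $x$. Applying Eqs. (2.5) and (2.6) to the expanded propagator $1/R+\frac12\partial_t^2R$ gives

$$\begin{aligned}\phi&=\frac1R+\frac\Sigma{4R^2}+\frac12\frac{d^2R}{dt^2},\qquad \mathbf A=\frac{\boldsymbol\pi}R+\frac{\boldsymbol\sigma\times\mathbf N}{2R^2}+\mathbf A_3,\\ \mathbf A_3&=\frac{s\boldsymbol\pi}{2R}-\frac{\boldsymbol\pi^2\,\boldsymbol\sigma\times\mathbf N}{4R^2}-\frac14\frac d{dt}\frac{\boldsymbol\sigma\times\boldsymbol\pi}R-\frac14\frac{d^2}{dt^2}(\boldsymbol\sigma\times\mathbf N).\end{aligned} \tag{2.13}$$

All expressions are Weyl ordered, and

$$\dot{\mathbf R}=-(1+s/2)\boldsymbol\pi,\qquad \dot{\boldsymbol\pi}=\boldsymbol\pi\times\mathbf b,\qquad \dot{\boldsymbol\sigma}=\boldsymbol\sigma\times\mathbf b.$$

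Terms supported at $R=0$ give scaleless integrals and are dropped. Since $\mathbf A_3$ is commuted only with $\nabla(1/R)$, we have omitted its spin-independent and momentum-independent terms.

The commutators follow from

$$[F,F']=i\big(\partial_\pi F\cdot\nabla F'-\nabla F\cdot\partial_\pi F'+\mathbf b\cdot\partial_\pi F\times\partial_\pi F'\big), \tag{2.14}$$

together with the spin part $2i\boldsymbol\sigma\cdot(\mathbf f\times\mathbf f')$ of $[\boldsymbol\sigma\cdot\mathbf f,\boldsymbol\sigma\cdot\mathbf f']$. At order $x$, they give $\mathcal J^0=1/4R^4$. The higher terms are listed in Tables I and II, with the factor $i/4$ included and $\sigma^ib^j$ replaced by its average $s\delta^{ij}/3$.

**Table I.** Spin-dependent terms of $\mathcal J^0$ at order $x^3$.

| Source | $\Sigma/R^5$ | $s/R^4$ |
|---|---|---|
| $[\dot\phi,\phi]$ | $3/8$ | $-1/12+1/8$ |
| $2[\partial_i\phi,A^i]$, Coulomb term of $\phi$ | $-1/4$ | $1/12$ |
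| $2[\partial_i\phi,A^i]$, spin-orbit term of $\phi$ | $-1/4$ | $0$ |
| $2[\partial_i\phi,A^i]$, retardation term of $\phi$ | $-3/4$ | $1/12$ |
| $[\dot A^i,A^i]$ | $3/8$ | $1/6$ |
| Sum | $-1/2$ | $3/8$ |

The $+1/8$ in the first row comes from the factor $1+s/2$ in the velocity.

**Table II.** Terms of $\boldsymbol{\mathcal J}$ at order $x^2$.

| Source | $\boldsymbol\sigma\times\mathbf N/R^5$ | $\boldsymbol\pi/R^4$ | $\mathbf N(\mathbf N\cdot\boldsymbol\pi)/R^4$ | $\mathbf N\times\mathbf b/R^3$ |
|---|---|---|---|---|
| $2[\dot{\mathbf A},\phi]$ | $1/2$ | $1/2$ | $1/2$ | $1/2$ |
| $2[\partial_j\mathbf A,A^j]$ | $-1/2$ | $0$ | $-1/2$ | $1/2$ |
| $[\nabla\phi,\phi]$ | $-1/8$ | $-1/2$ | $1/2$ | $-1/4$ |
| $-[\nabla A^j,A^j]$ | $-1/8$ | $1/4$ | $-1/2$ | $0$ |
| Sum | $-1/4$ | $1/4$ | $0$ | $3/4$ |

Inverting the Laplacian gives

$$\Phi^0=-\frac x{8R^2}+x^3\Big(\frac\Sigma{8R^3}-\frac{3s}{16R^2}\Big),\qquad \boldsymbol\Phi=x^2\Big(\frac{\boldsymbol\sigma\times\mathbf N}{16R^3}-\frac{\boldsymbol\pi}{8R^2}+\frac{3\,\mathbf N\times\mathbf b}{8R}\Big). \tag{2.15}$$

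These are inserted in Eq. (2.12) at $\mathbf R=-\mathbf r$. The second diagram follows by interchanging the particles and reversing $\mathbf b$.

**Crossed box.** For positive-energy intermediate states, both quark poles lie on the same side of the energy contour. Let $\varepsilon_i$ and $\varepsilon_i'$ be the energies gained by particle $i$ from the gluons with momenta $\mathbf l$ and $\mathbf l'$. The four energies sum to zero. The two half residues multiply the product of vertices by

$$-\frac{C_FC_A}4\,\frac{f(\varepsilon_1,\varepsilon_1')-f(\varepsilon_2,\varepsilon_2')}{\varepsilon_1'+\varepsilon_2'},\qquad f(\omega,\omega')=\frac{g_s^4}{(\mathbf l^2-\omega^2)(\mathbf l'^2-\omega'^2)}.$$

To the required order, the quotient is $f(0,0)\,[(\varepsilon_1'-\varepsilon_2')/\mathbf l'^2-(\varepsilon_1-\varepsilon_2)/\mathbf l^2]$. Each $\varepsilon_i$ acts as $-iD_i$, now with free motion. In position space,

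$$H=-\frac{i\xi}4[I,K]_\times,\qquad I=\frac1r-\frac{\boldsymbol\sigma\cdot(\mathbf n\times\mathbf w)}{r^2},\qquad K=\frac{D_1-D_2}2\big[r+\boldsymbol\sigma\cdot(\mathbf n\times\mathbf w)\big], \tag{2.16}$$

where $\mathbf w=x^2\boldsymbol\pi_1/4-xy\boldsymbol\pi_2/2$. The subscript means that antiquark operators are multiplied in reverse order. With $\partial_i=\partial/\partial\boldsymbol\pi_i$,

$$[I,K]_\times=i\sum_{i=1,2}\big(\nabla I\cdot\partial_iK-\partial_iI\cdot\nabla K+\mathbf b\cdot\partial_iI\times\partial_iK\big).$$

The leading term of Eq. (2.16) is $-\xi(x+y)/8r^2$. Its spin term is

$$\frac\xi{4r^3}\,\boldsymbol\sigma\cdot\mathbf n\times\Big[(x+y)\mathbf w+\Big(\frac{x^2}4-\frac{xy}2\Big)(x\boldsymbol\pi_1+y\boldsymbol\pi_2)\Big]-\xi\Big(\frac{x^3}{48}+\frac{xy^2}{12}\Big)\frac s{r^2}. \tag{2.17}$$

If the quark has negative energy, the half residue of the antiquark pole gives $-\frac\xi4\cdot\frac x2OO^\dagger$. Here $X=1/r$, $\mathbf A=-y\boldsymbol\pi_2/r$, and the order is again reversed. With $\lambda_i=\boldsymbol\sigma\cdot(\mathbf n\times\boldsymbol\pi_i)/r^3$, the spin part of $OO^\dagger$ is

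$$i\boldsymbol\sigma\cdot(\mathbf A\times\mathbf A)+x\boldsymbol\sigma\cdot(\nabla X\times\mathbf A)=-y^2(\lambda_2+s/r^2)+xy\lambda_2.$$

If the antiquark has negative energy, the corresponding term is $-\frac\xi4\cdot\frac y2(-x^2\lambda_1)$.

**Table III.** The non-Abelian single-spin operator, in units of $\xi$.

| Source | $\lambda_1$ | $\lambda_2$ | $s/r^2$ |
|---|---|---|---|
| Three-gluon vertices | $-\frac{x^3}8+\frac{x^2y}{16}$ | $\frac{x^2y}{16}-\frac{xy^2}8$ | $-\frac{3x^3}{16}-\frac{xy^2}8$ |
| Box, positive energy | $\frac{x^3}8-\frac{x^2y}{16}$ | $-\frac{x^2y}{16}-\frac{xy^2}4$ | $-\frac{x^3}{48}-\frac{xy^2}{12}$ |
| Box, pair terms | $\frac{x^2y}8$ | $-\frac{x^2y}8+\frac{xy^2}8$ | $\frac{xy^2}8$ |

Adding the entries of Table III and the leading terms gives

$$H_{\rm NA}=\xi\Big[-\frac{x+y}{4r^2}+\frac{x^2y}8\lambda_1-\Big(\frac{x^2y}8+\frac{xy^2}4\Big)\lambda_2-\Big(\frac{5x^3}{24}+\frac{xy^2}{12}\Big)\frac s{r^2}\Big]. \tag{2.18}$$

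The first term is the known non-Abelian $1/m$ potential. Since $\lambda_i\to-s/3r^2$, all mixed-mass terms in the magnetic part cancel, leaving $-5\xi x^3s/24r^2$. Hence

$$G_{\rm NA}=\tfrac56\,\xi x^2, \tag{2.19}$$

which is $5\xi/24$ for equal masses.

### E. Wave-function corrections

For general masses, the magnetic operator of order $v^2$ follows from $-x^3\Pi^4/8+\boldsymbol\sigma\cdot(\nabla V_0\times\mathbf w)$. It is

$$-\frac{xs}2\hat G+\frac{x(x-2y)}{8r}\sigma^ib^jQ^{ij},\qquad \hat G=-\frac{x^2p^2}2+\frac{x-2y}{6r}, \tag{2.20}$$

with $Q^{ij}=n^in^j-\delta^{ij}/3$. The states are perturbed by the Breit interaction and by the $1/m$ potential. Acting on $S$ states, these are

$$\delta H=-\frac{x^3+y^3}8p^4-xy\,p^iU^{ij}p^j+\Big(\frac{x^2+y^2}8+\frac{xy}6\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2\Big)4\pi\delta^3(\mathbf r)+\frac{xyS_{12}}{4r^3}-\frac\xi{4r^2},$$

where $S_{12}=3\sigma_1^i\sigma_2^jQ^{ij}$. There are three effects.

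*Scalar part.* Adding $\eta\hat G$ to the Coulomb Hamiltonian only rescales its ground state to $e^{-\gamma r}$, with $d\gamma/d\eta=x^2-(x-2y)/6$. The average of $\delta H$ in the rescaled state is

$$E(\gamma)=-\tfrac58(x^3+y^3)\gamma^4+\big[\tfrac12(x-y)^2+\tfrac23xy\,\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2\big]\gamma^3-\tfrac12\xi\gamma^2.$$

The mixed second-order term is therefore

$$G_S=\Big(x^2-\frac{x-2y}6\Big)E'(1). \tag{2.21}$$

In the transition, the corrections to $P$ and $V$ each supply half of this expression. Thus $\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2$ is replaced by $(1-3)/2=-1$, and for equal masses $G_S=-3/8-\xi/3$.

*Tensor part.* Now set $x=y=1/2$. In the $D$ wave, the solution of $(H_0-E_0)F_D\psi=\psi/r^3$ is $F_D=1/(3r)+1/9$. The vector state acquires the component $-S_{12}F_D\psi/16$.

We have $\langle F_D/r\rangle=7/9$. Between $P$ and $V$, the angular average of $(\sigma_1-\sigma_2)^ib^jQ^{ij}S_{12}$ is $-\frac43(\boldsymbol\sigma_1-\boldsymbol\sigma_2)\cdot\mathbf b$. Dividing by the leading coefficient $-1/4$ gives

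$$G_T=(-4)\Big(-\frac1{32}\Big)\Big(-\frac1{16}\Big)\frac79\Big(-\frac43\Big)=\frac7{864}. \tag{2.22}$$

*Overlap.* The leading magnetic operator measures the overlap of the normalized orbital states, which is $1-\frac12\|\delta\psi_V-\delta\psi_P\|^2$.

The contact potentials of the two states differ by $\frac16\,4\pi\delta^3(\mathbf r)$. The equation $(H_0-E_0)F_S\psi=(4-4\pi\delta^3)\psi$ is solved by $F_S=-2/r+4\ln r+4r$, up to a constant fixed by orthogonality to $\psi$. The squared norm is then the variance of $F_S$.

The variable $t=2r$ has density $t^2e^{-t}/2$. The variances of $1/t$, $\ln t$ and $t$ are $1/4$, $\pi^2/6-5/4$ and $3$. The covariances of $(1/t,\ln t)$, $(1/t,t)$ and $(\ln t,t)$ are $-1/4$, $-1/2$ and $1$. It follows that

$${\rm Var}\,F_S=28+\frac{8\pi^2}3. \tag{2.23}$$

For the $D$ wave, $\langle S_{12}^2\rangle=8$ and $\langle F_D^2\rangle=25/81$. Hence

$$G_O=-\frac12\Big[\frac1{36}\Big(28+\frac{8\pi^2}3\Big)+\frac8{256}\cdot\frac{25}{81}\Big]=-\frac7{18}-\frac{\pi^2}{27}-\frac{25}{5184}. \tag{2.24}$$

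### F. $V\to P\gamma$

We add $G_{\rm A}+G_{\rm NA}+G_S+G_T+G_O$ to Eq. (2.9). The rational Abelian terms sum to

$$\frac{33}{128}-\frac38+\frac7{864}-\frac7{18}-\frac{25}{5184}=-\frac{5213}{10368},$$

and the non-Abelian terms to $(5/24-1/3)\xi=-\xi/8$. Restoring units, the final formula is

$$\boxed{\;\mathcal M=1+\kappa-\frac{5+\kappa}6v^2-(C_F\alpha_s)^4\Big[\frac{5213}{10368}+\frac{\pi^2}{27}+\frac{C_A}{8C_F}\Big]\;} \tag{2.25}$$

The remainder is of order $\alpha_s^5$, up to logarithms. For three colours the bracket equals $1.1496$.

To make the formula explicit, we use the Feynman–Hellmann relation $v^2=-\partial E_s/\partial m$, where $E_s$ is the ground-state energy in the static potential. This energy is given in Eqs. (14)–(19) of [15]. Differentiating at fixed renormalization scale $\mu$, and then setting $\mu=mC_F\alpha_s$, gives

$$v^2=\frac{(C_F\alpha_s)^2}4\Big\{1+\frac{\alpha_s}{4\pi}\,2a_1+\Big(\frac{\alpha_s}{4\pi}\Big)^2\Big[a_1^2+2a_2-4a_1\beta_0+\beta_0^2\Big(\frac{2\pi^2}3+8\zeta_3-12\Big)\Big]\Big\}. \tag{2.26}$$

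Here $a_1$ and $a_2$ are the one- and two-loop constants of the static potential. For four light flavours, $a_1=5.889$, $a_2=211.1$ and $\beta_0=25/3$, and the braces equal $1+0.937\alpha_s+3.50\alpha_s^2$.

Eqs. (2.25) and (2.26) determine the binding correction $\mathcal M-(1+\kappa)$ completely through $\alpha_s^4$. The free-quark quantity $\kappa$ is available to three loops [16]. We have not calculated its four-loop term.

## III. Limiting cases and the light-front approach

For $\xi=0$ and unequal masses, our operators describe a hydrogen atom, and $2G$ is the bound $g$ factor of particle 1. For $y\to0$, Eq. (2.20) gives $\langle\hat G\rangle=-1/3+y/2$. Eq. (2.11) and the spin-independent part of Eq. (2.21) give

$$G_{\rm A}+G_S=\Big(\frac34-\frac{67}{24}y\Big)+\Big(-\frac56+\frac{11}4y\Big)=-\frac1{12}-\frac y{24}. \tag{3.1}$$

At $y=0$ these are the coefficients of Breit's result $g=\frac23(1+2\sqrt{1-\alpha^2})$ [17]. The linear terms reproduce Shabaev's recoil correction, $(m_1/m_2)(\alpha^2-\alpha^4/12)$ [18].

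For $x\to0$, particle 1 is the nucleus and $1-G$ is its magnetic shielding. Here $\langle\hat G\rangle=-1/3$, $G_{\rm A}=7/6$ and $G_S=-1/3$. The magnetic operator of particle 2 also produces a $\boldsymbol\sigma_1$ term, in second order with the hyperfine interaction. By the steps leading to Eqs. (2.21) and (2.22), its scalar and tensor parts give $-5/3$ and $-7/108$. The total is

$$\frac76-\frac13-\frac53-\frac7{108}=-\frac{97}{108}. \tag{3.2}$$

This agrees with the Dirac-theory shielding $\alpha^2/3+97\alpha^4/108$ [19]. The three limits test every coefficient of Eq. (2.11) except the part proportional to $xy^2$.

We checked Eq. (2.18) in Coulomb gauge. There $\phi$ has no retardation term, the propagator $1/R$ in the vector field becomes $U^{ij}$, and $\mathcal J_\nu$ gains the term $-\frac i4[\partial\cdot A,A_\nu]$. The individual diagrams change, but the sums in Table IV agree with Eq. (2.18).

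**Table IV.** Coefficients in Coulomb gauge.

| Structure | Three-gluon vertices | Box, positive energy | Box, pair terms | Sum |
|---|---|---|---|---|
| $x^3s/r^2$ | $-5/24$ | $0$ | $0$ | $-5/24$ |
| $xy^2s/r^2$ | $-3/32$ | $-1/24$ | $5/96$ | $-1/12$ |
| $x^3\lambda_1$ | $0$ | $0$ | $0$ | $0$ |
| $x^2y\lambda_1$ | $1/8$ | $-1/16$ | $1/16$ | $1/8$ |

The $\lambda_2$ terms are checked by Poincaré invariance. For total momentum $\mathbf K$, any central potential $W$ must be accompanied by the term

$$-\frac{x^2y}{4(x+y)}\,W'\,\boldsymbol\sigma\cdot(\mathbf n\times\mathbf K).$$

For $W=-\xi(x+y)/4r^2$, this is $-\xi x^2y\,\boldsymbol\sigma\cdot(\mathbf n\times\mathbf K)/8r^3$. Substituting $\boldsymbol\pi_1=y\mathbf K/(x+y)$ and $\boldsymbol\pi_2=x\mathbf K/(x+y)$ in Eq. (2.18) gives exactly this value.

We now turn to the light-front approach. With Melosh-rotated $S$-wave states and a one-body current, the amplitude is [2, 3]

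$$\mathcal M_{\rm LF}=\int\frac{d^3p}{(2\pi)^3}\,\psi_P\psi_V\,\frac m{m^2+p_\perp^2}\Big(m+\frac{p_\perp^2}{M_0+2m}\Big),\qquad M_0=2\sqrt{m^2+p^2}. \tag{3.3}$$

For spherical wave functions which differ only at order $v^2$,

$$\mathcal M_{\rm LF}=1-\frac{3\langle p_\perp^2\rangle}{4m^2}+\dots=1-\frac{v^2}2+\dots \tag{3.4}$$

This is the one-body part of Eq. (2.9) at $\kappa=0$. The model omits the interaction term $-\langle rV_s'\rangle/6m=-v^2/3$, which is 40% of the leading binding correction. At given $m$ and $\langle p^2\rangle$, no choice of radial shape restores it.

The formula printed in [1] has the opposite sign for the $p_\perp^2/(M_0+2m)$ term, and so expands to $1-5v^2/6$. That sign disagrees with [2, 3], which use the same spin wave functions. We therefore regard its agreement with Eq. (2.9) as accidental.

## IV. Numerical results and discussions

The leading renormalon cancels in the ratio $(1+\kappa)/m$ [8]. Combining the three-loop $\kappa$ [16] with the three-loop relation between the pole mass and the $\overline{\rm MS}$ mass $\bar m$ [20] gives, for four light flavours,

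$$\frac{1+\kappa}m=\frac1{\bar m}\big[1-0.212\,\bar\alpha_s-0.196\,\bar\alpha_s^2-0.40\,\bar\alpha_s^3\big],\qquad\bar\alpha_s=\alpha_s(\bar m). \tag{4.1}$$

We take $\bar m_b=4.183(7)$ GeV [21] and $\bar\alpha_s=0.2245$. In the binding terms we use $m=4.9$ GeV and $\alpha_s=0.305$, which correspond to $\mu=mC_F\alpha_s\simeq2$ GeV. Eq. (2.26) then gives $v^2=0.067$, in agreement with the value $v=0.26$ found in [8].

The measured masses [21] give $k_\gamma=61.5\pm2.0$ MeV. The results at the central value are shown in Table V.

**Table V.** Successive contributions to $\Upsilon\to\eta_b\gamma$.

| Term | Contribution to $\mathcal M/m$ (GeV$^{-1}$) | Cumulative width (eV) |
|---|---|---|
| Free moment | $0.2242(12)$ | $12.6$ |
| $v^2$ term, with radiative corrections | $-0.0115(23)$ | $11.4$ |
| New $\alpha_s^4$ term | $-0.0064(47)$ | $10.7$ |

The first two errors are the sizes of the last terms in Eqs. (4.1) and (2.26), with the mass error included in the first. The third comes from varying $\alpha_s$ between 0.22 and 0.35. Adding them in quadrature,

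$$\Gamma(\Upsilon\to\eta_b\gamma)=(10.7\pm0.6)\Big(\frac{k_\gamma}{61.5\ {\rm MeV}}\Big)^3\ {\rm eV}. \tag{4.2}$$

We add four comments.

(1) The new term changes the width by $-0.7$ eV, or 6%. This is twice the 3% allowed for higher-order corrections in [8].

(2) The value $15.18(51)$ eV of [8] was based on an older $\eta_b$ mass, for which $k_\gamma\simeq69$ MeV. It rescales to $10.7(4)$ eV. The agreement with Eq. (4.2) results from a compensation, since our width without the new term is 11.4 eV. We do not claim a smaller numerical error than [8]. Our error reflects the size and scale dependence of a term that had not been calculated.

(3) Two thirds of the new coefficient comes from the hyperfine distortion of the overlap. This part depends on the level spacing, which the lowest-order Coulomb potential underestimates, so its radiative corrections may be large. The error in Eq. (4.2) is a perturbative estimate. It excludes non-perturbative effects, charm-mass effects and the coupling of the photon to a charm loop.

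(4) For charmonium, $\alpha_s\gtrsim0.45$ at the soft scale, and the new term has magnitude at least 0.15. This is comparable to the $v^2$ term. The expansion therefore gives no precise prediction for $J/\psi\to\eta_c\gamma$, and the lattice result [4] should be used.

## V. Conclusions

We have calculated the binding correction to the ground-state transition $V\to P\gamma$ through order $\alpha_s^4$ in weakly coupled QCD. The result, Eq. (2.25), is in closed form and contains no wave-function parameter. It extends the previous accuracy by two powers of $\alpha_s$ and lowers the width of $\Upsilon\to\eta_b\gamma$ by about 6%.

The comparison with the light-front quark model shows that its one-body current misses an interaction term at order $v^2$. Eq. (2.25) gives a condition which any improved light-front current must satisfy in the heavy-quark limit. The next steps are the four-loop magnetic moment of the free quark and the radiative correction to the hyperfine overlap.
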